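\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}

\newcommand{\mC}{{\mathbb C}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\cS}{{\mathcal S}}

\title{Standard monomials as multichains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brion and Lakshmibai constructed a standard monomial basis for the
homogeneous coordinate ring of any flag variety. Outside the minuscule
case, its elements are not the multichains of a partially ordered set,
as they are in Hodge's theorem on Grassmannians. We show that over
$\mC$ a basis of multichains, compatible with unions of Schubert
varieties, always exists. For a product of two ample line bundles, we
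obtain one that is compatible with all unions of Richardson varieties.
We also construct one finite poset whose multichains give
Schubert--compatible bases for all effective line bundles at once.
Two related results hold for weight vectors in any characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

The model for Standard Monomial Theory is the Grassmannian $X$ of
$r$--planes in $k^n$, with its Pl\"ucker line bundle $L$. The Pl\"ucker
coordinates $p_I$ are indexed by the $r$--element subsets of
$\{1,\ldots,n\}$, partially ordered entry by entry. The following
facts are due to Hodge \cite{Ho}.

\smallskip\noindent
(i) {\it The products $p_{I_1}\cdots p_{I_m}$ along the multichains
$I_1\ge\cdots\ge I_m$ are a basis of $H^0(X,L^{\otimes m})$.}

\smallskip\noindent
(ii) {\it In this basis, $p_Ip_J$ only involves products
$p_{I'}p_{J'}$ where $I'$ is a common upper bound, and $J'$ a common
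lower bound, of $I$ and $J$.}

\smallskip\noindent
(iii) {\it This basis is compatible with every Schubert variety $Z$:
its elements that do not vanish on $Z$ are mapped bijectively to a
basis of $H^0(Z,L^{\otimes m})$.}

\smallskip

Seshadri extended these facts to minuscule flag varieties \cite{Se}.
Standard monomial bases were then obtained for the classical groups
\cite{LS}, and by Littelmann for all groups \cite{Li}. Brion and
Lakshmibai \cite{BL} gave a geometric construction for any ample line
bundle on any flag variety, and proved (iii) for every union $Z$ of
Richardson varieties. Littelmann's basis has the same property
\cite{LL}. A construction by valuations is given in \cite{CFL}.

\smallskip

In these works, (i) survives only in a weakened form. Each basis vector
$p_\pi$ of $H^0(X,L)$ carries two Weyl group elements
$e(\pi)\le i(\pi)$, and $p_{\pi_1}\cdots p_{\pi_m}$ is standard when
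$e(\pi_j)\ge i(\pi_{j+1})$ for all $j$. This relation is not
reflexive: the square of a non--extremal basis vector is never
standard. So, unless $L$ is minuscule, the standard monomials are not
the multichains of any poset. For sums of weights with different
stabilizers, more is lost. Standardness is then a condition on all the
factors at once, and (iii) fails, by the last remark of \cite{BL}.

\smallskip

We show that, for complex flag varieties $X$, statements (i) and (iii)
can be recovered literally.

\smallskip\noindent
(A) {\it For every ample $L$, the space $H^0(X,L)$ has a partially
ordered basis such that {\rm (i)} holds, and {\rm (iii)} holds for all
unions of Schubert varieties. For a union of Richardson varieties, the
multichains lying on it restrict to a basis, and the kernel of
restriction is spanned by basis monomials and differences of two basis
monomials} (Theorem \ref{ample}).

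\smallskip\noindent
(B) {\it If $L$ is a product of two ample line bundles, there is a
partially ordered basis such that {\rm (i)} holds, and {\rm (iii)}
holds for all unions of Richardson varieties} (Theorem \ref{two}).

\smallskip\noindent
(C) {\it There is a finite poset of sections whose multichains form a
basis of the sum of the spaces $H^0(X,L)$ over all effective $L$. This
basis is compatible with all unions of Schubert varieties}
(Theorem \ref{cox}).

\smallskip

Statement (ii) cannot be kept literally, even for a conic; we obtain
it in the form given in \cite{BL}. The bases in (A), (B), (C) do not
consist of weight vectors, and their construction needs characteristic
zero. For weight vectors in any characteristic, we prove the
following. In both statements, (iii) holds for all unions of Richardson
varieties.

\smallskip\noindent
(D) {\it For every ample $L$, there is a monomial basis in which
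standardness depends only on the set of factors, and not on their
exponents} (Theorem \ref{support}).

\smallskip\noindent
(E) {\it If the weight of $L$ is at most $3$ on every coroot, these
sets can be taken to be the cliques of a graph, and they come from a
Gr\"obner basis with square--free quadratic leading terms}
(Theorem \ref{three}).

\smallskip

One would like a single basis with all these properties, for every
ample $L$. We do not obtain this; the last remark of the paper says
what remains open.

\smallskip

The proof of (A) is short. We replace each non--extremal $p_\pi$ by
$p_w+tp_\pi$, where $w=i(\pi)$. To first order in $t$, the $a$--th
power of this section yields the standard monomial $p_w^{a-1}p_\pi$.
For (B), we deform towards $i(\pi)$ in one factor and towards $e(\pi)$
in the other. The closest precedent known to us is Conca's theorem
\cite{Co} that Veronese subrings of polynomial rings are algebras with
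straightening law; it also gives up weight vectors. Our change of
basis is related to Hartshorne's distraction of monomial ideals
\cite{Ha}, and the order in (B) extends the familiar order by
inclusion on the intervals of a poset.

\smallskip

Results (D) and (E) rest on the straightening relations behind
Chiriv\`\i's degeneration of $X$ to a union of toric varieties
\cite{Ch}. The polytopes of these varieties are lecture hall
simplices, see \cite{CCFL}. Hibi, Olsen and Tsuchiya \cite{HOT}
conjectured that such simplices have unimodular triangulations;
special cases are proved in \cite{HOT,BS,CJP}.

\medskip

Section 1 collects the known results that we use. The partial order
is introduced in Section 2, where (A) is proved. Sections 3 and 4
contain (B) and (C). The last two sections, on (D) and (E), depend only
on Section 1.

\section{Standard monomials}

The field $k$ is algebraically closed; in Sections 2, 3 and 4 it is
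$\mC$. Our notation follows \cite{BL}. Thus $G$ is a simply--connected
semisimple group, $B$ and $B^-$ are opposite Borel subgroups,
$T=B\cap B^-$, and $W$ is the Weyl group with its Bruhat order. For a
parabolic subgroup $P\supseteq B$, we write $W^P$ for the set of
minimal representatives of $W/W_P$. To $v,w\in W^P$ are attached the
Schubert variety $X_w$, the opposite Schubert variety $X^v$ and, if
$v\le w$, the Richardson variety $X_w^v=X_w\cap X^v$ in $G/P$. A
dominant character $\lambda$ of $P$ is $P$--{\it regular} if the line
bundle $L_\lambda$ on $G/P$ is ample; we then also write $W^\lambda$
for $W^P$. The word {\it compatible} always has the meaning of (iii).

\begin{defn}
A system over a finite poset $Q$ is a finite set $\Pi\supseteq Q$ with
two maps $i,e:\Pi\to Q$, both equal to the identity on $Q$, such that
$e(\pi)<i(\pi)$ for $\pi\notin Q$. A sequence
$c=(\pi_1,\ldots,\pi_m)$ in $\Pi$ is standard if
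$e(\pi_j)\ge i(\pi_{j+1})$ for all $j<m$.
\end{defn}

Sequences are always non--empty. Given elements $p_\pi$ of a
commutative ring, we put $p_c=p_{\pi_1}\cdots p_{\pi_m}$. When $i$ and
$e$ take values in $W^P$, a sequence {\it lies on} $X_w^v$ if all its
terms satisfy $v\le e(\pi)$ and $i(\pi)\le w$. It lies on a union of
Richardson varieties if it lies on one of them.

We use the main theorem of \cite{BL} (Definition 4, Theorem 1 and
Corollary 3 there) in the following form.

\begin{proposition}\label{BL}
For each $P$--regular $\lambda$ there are a system $\Pi(\lambda)$ over
$W^P$ and $T$--eigenvectors $p_\pi\in H^0(G/P,L_\lambda)$,
$\pi\in\Pi(\lambda)$, such that:
\begin{enumerate}
\item $p_\pi$ vanishes on $X_w$ unless $i(\pi)\le w$, and on $X^v$
unless $v\le e(\pi)$.
\item Let $\lambda_1,\ldots,\lambda_m$ be $P$--regular and let $Z$ be
a union of Richardson varieties. Then the $p_c$, where
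$c\in\prod_j\Pi(\lambda_j)$ is standard and lies on $Z$, restrict to a
basis of $H^0(Z,L_{\lambda_1+\cdots+\lambda_m})$.
\end{enumerate}
\end{proposition}

In particular, restriction of these sections from $G/P$ to $Z$ is
surjective.

From Section 4 on, we need Littelmann's choice of the $p_\pi$. Let
$\lambda$ be $P$--regular. If $\tau$ covers $\tau s_\beta$ in $W^P$,
where $\beta$ is a positive root, the {\it bond} of this cover is
$\langle\lambda,\check\beta\rangle$. For $\sigma<\tau$, let
$b(\sigma,\tau)$ be the greatest common divisor of the bonds along a
saturated chain from $\sigma$ to $\tau$. It does not depend on the
chain \cite{De}.

Regard $W^P$ as the standard basis of $\mR^{W^P}$. For a chain
$C=\{\tau_0<\cdots<\tau_n\}$, let $|C|$ be its convex hull, and let
$\Lambda_C$ be the lattice with basis
$$
\tau_0,\qquad (\tau_j-\tau_{j-1})/b(\tau_{j-1},\tau_j)
\quad(1\le j\le n).
$$
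For $C'\subseteq C$, we have $\Lambda_{C'}=\Lambda_C\cap\mR^{C'}$. The
set $\Gamma_m=\bigcup_C\,(m|C|\cap\Lambda_C)$ is the set of
Lakshmibai--Seshadri paths of shape $m\lambda$, see \cite{Ch,CFL}.
Refine the Bruhat order to a total order, and order $\mR^{W^P}$
lexicographically, starting from the largest element of $W^P$.

\begin{proposition}\label{paths}
In Proposition \ref{BL} one may take $\Pi(\lambda)=\Gamma_1$, with
$i(\pi)$ and $e(\pi)$ the largest and smallest elements of the support
of $\pi$, and with $p_\pi$ the path vector of \cite{Li}. Then:
\begin{enumerate}
\item Each $\gamma\in\Gamma_m$ is the sum of a unique standard
sequence $c$. We put $p_\gamma=p_c$.
\item Let $\pi_1,\ldots,\pi_m\in\Gamma_1$ have sum $\gamma$. Modulo
the span of the $p_\delta$ with $\delta\in\Gamma_m$ and
$\delta>\gamma$, the product $p_{\pi_1}\cdots p_{\pi_m}$ is a non--zero
multiple of $p_\gamma$ if the support of $\gamma$ is a chain, and is
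zero otherwise.
\item Let $\lambda_1,\ldots,\lambda_m$ be arbitrary dominant weights
and let $X_w\subseteq G/B$. Consider the $c\in\prod_j\Pi(\lambda_j)$
such that the supports of $\pi_1,\ldots,\pi_m$, each written in
decreasing order and listed one after the other, lift from the
$W/W_{\lambda_j}$ to a weakly decreasing sequence in $W$ bounded above
by $w$. The corresponding $p_c$ restrict to a basis of
$H^0(X_w,L_{\lambda_1+\cdots+\lambda_m})$.
\end{enumerate}
\end{proposition}

For the first assertion and (1), see \cite{LL}, in particular Remark 12
and Theorem 16. For (3), see \cite{Li,LLM}. The case $m=2$ of (2) is
\cite[Theorem 13]{LL}, and the general case follows by straightening
pairs repeatedly. This process ends, since each step either increases
the sum, or keeps it and increases the larger of the two factors.

\section{Construction of a partially ordered basis}

Let $\Pi$ be a system over a poset $Q$.

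\begin{defn}
For $\eta,\pi\in\Pi$, put $\eta\prec\pi$ if $i(\eta)\le e(\pi)$ and
$i(\eta)<i(\pi)$.
\end{defn}

This is a strict partial order: if $\zeta\prec\eta\prec\pi$, then
$i(\zeta)<i(\eta)\le e(\pi)\le i(\pi)$. Both $i$ and $e$ are order
preserving. A {\it multichain} is a weakly decreasing sequence. We
write it as
$$
c=(\pi_1^{a_1},\ldots,\pi_r^{a_r}),\qquad
\pi_1\succ\cdots\succ\pi_r,
$$
where the exponents $a_j\ge1$ denote repetition, and we put
$i(c)=i(\pi_1)$ and $e(c)=e(\pi_r)$.

Let $\hat c$ be the sequence obtained by replacing every block
$\pi_j^{a_j}$ by $(i(\pi_j)^{a_j-1},\pi_j)$. A {\it contraction} of
$c$ is a sequence obtained by replacing some of the blocks
$\pi_j^{a_j}$, possibly none, by $i(\pi_j)^{a_j}$. Let $c^\circ$ be
the contraction in which just the last block is replaced.

\begin{lemma}\label{bijection}
\begin{enumerate}
\item The map $c\mapsto\hat c$ is a bijection from the multichains of
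length $m$ to the standard sequences of length $m$. It preserves the
value of $i$ on the first term, and of $e$ on the last term.
\item Every contraction $c'$ of $c$ is a multichain, with
$i(c')=i(c)$ and $e(c')\ge e(c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Along a standard sequence, $i$ decreases weakly. If two
consecutive terms have the same value $w$ of $i$, the first of them
satisfies $e=i=w$, so it equals $w$. Hence the maximal runs on which
$i$ is constant have the form $(w,\ldots,w,\pi)$ with $i(\pi)=w$. A run
ending with $\eta$ can follow a run ending with $\pi$ exactly when
$i(\eta)\le e(\pi)$ and $i(\eta)\ne i(\pi)$, that is, when
$\eta\prec\pi$.

(2) Replacing $\pi_j$ by $i(\pi_j)$ does not change $i$ and does not
decrease $e$. So the inequalities defining $\prec$ persist.
\end{proof}

Now let $p_\pi$, $\pi\in\Pi$, be elements of a commutative
$\mC$--algebra $A$. For $t\in\mC$, put
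\begin{equation}\label{q}
q_\pi=\begin{cases}
p_\pi&\text{if }\pi\in Q,\\
p_{i(\pi)}+t\,p_\pi&\text{if }\pi\notin Q.
\end{cases}
\end{equation}

\begin{lemma}\label{difference}
For each multichain $c$ there is $d_c(t)\in A[t]$ such that
$d_c(0)=p_{\hat c}$ and, for every $t\ne0$, the element $d_c(t)$ is a
linear combination of the $q_{c'}$, where $c'$ runs over the
contractions of $c$.
\end{lemma}

\begin{proof}
Put
$$
d_c(t)=\prod_{\pi_j\in Q}q_{\pi_j}^{a_j}\;
\prod_{\pi_j\notin Q}
\frac{q_{\pi_j}^{a_j}-q_{i(\pi_j)}^{a_j}}{a_j\,t}.
$$
By the binomial formula, each quotient is a polynomial in $t$ with
constant term $p_{i(\pi_j)}^{a_j-1}p_{\pi_j}$. This gives the first
assertion. The second follows by expanding the product of the
numerators.
\end{proof}

\begin{theorem}\label{ample}
Let $k=\mC$, let $\lambda$ be $P$--regular, and define $q_\pi$ for
$\pi\in\Pi(\lambda)$ by \eqref{q}. For all $t$ outside a countable set,
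the following hold for every $m\ge1$. Here $c$ runs over the
multichains of length $m$, and $Z$ is any union of Richardson
varieties.
\begin{enumerate}
\item The $q_c$ form a basis of $H^0(G/P,L_{m\lambda})$.
\item The $q_c$ such that $c$ lies on $Z$ restrict to a basis of
$H^0(Z,L_{m\lambda})$.
\item Put $\tilde q_c=q_c$ if $c=c^\circ$, and
$\tilde q_c=q_c-q_{c^\circ}$ otherwise. The $\tilde q_c$ such that $c$
does not lie on $Z$ form a basis of the kernel of restriction to $Z$.
\item The basis $\{q_c\}$ is compatible with all unions of Schubert
varieties. On a Richardson variety, each $q_c$ restricts to zero or to
an element of the basis in {\rm (2)}.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The $p_{\hat c}$ form a basis of $H^0(G/P,L_{m\lambda})$, by
Proposition \ref{BL} and Lemma \ref{bijection}. The determinant of the
$d_c(t)$ in this basis is a polynomial in $t$ with constant term $1$.
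Exclude $t=0$ and the roots of these polynomials for all $m$. Then the
$d_c(t)$ form a basis. By Lemmas \ref{bijection} (2) and
\ref{difference}, they lie in the span of the $q_c$. So the $q_c$ span,
and their number is the dimension.

(2), (3) Since $(c^\circ)^\circ=c^\circ$, the $\tilde q_c$ also form a
basis. By Proposition \ref{BL} (1), $q_\pi$ vanishes on $X_w$ unless
$i(\pi)\le w$. Hence $q_c$ and $\tilde q_c$ vanish on $X_w$ unless
$i(c)\le w$. Moreover, $\tilde q_c$ is divisible by $p_{\pi_r}$, where
$\pi_r$ is the last term of $c$. Hence it vanishes on $X^v$ unless
$v\le e(c)$.

Thus $\tilde q_c$ vanishes on $Z$ when $c$ does not lie on $Z$, and
the other $\tilde q_c$ span $H^0(Z,L_{m\lambda})$. Now $c$ lies on $Z$
if and only if $\hat c$ does. So, by Proposition \ref{BL} (2), this
spanning family is a basis. This proves (3). If $c$ lies on $Z$, then
so does $c^\circ$; this gives (2).

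(4) If $Z$ is a union of Schubert varieties and $c$ does not lie on
$Z$, we saw that $q_c$ vanishes on $Z$. With (2), this is the first
assertion. Next suppose that $c$ does not lie on $X_w^v$ and that
$q_c$ does not vanish there. By (3), $c\ne c^\circ$ and
$q_c=q_{c^\circ}$ on $X_w^v$. Since
$q_{c^\circ}=\tilde q_{c^\circ}$ does not vanish there, $c^\circ$ lies
on $X_w^v$.
\end{proof}

\noindent
{\bf Remarks.} (i) For $\mathcal O(2)$ on $\mP^1$, the basis
$x^2,xy,y^2$ becomes $x^2,\;y^2+txy,\;y^2$, with $x^2$ below the other
two elements. Modulo $x^2$, we have
$(y^2+txy)^a=y^{2a}+atxy^{2a-1}$. So formula \eqref{q} fails in
characteristic $p$, in degree $p$.

(ii) In any poset satisfying (i) for this conic, exactly two of the
three elements are incomparable. The third cannot be both above and
below them, and their product is not zero. So statement (ii) of the
introduction cannot hold literally.

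\section{Products of two ample line bundles}

Let $\mu,\nu$ be $P$--regular, and let $\lambda=\mu+\nu$. The weights
$\lambda$ that arise are the $P$--regular weights with no coefficient
equal to $1$ in the basis of fundamental weights.

On $\Pi(\mu)$ we use the order $\prec$ and the sections $q_\varphi$ of
Section 2. By exchanging $i$ and $e$, we regard $\Pi(\nu)$ as a system
over the poset opposite to $W^P$. Section 2 then provides an order
$\prec'$ and sections $q'_\psi$. In the original notation,
$\psi_2\prec'\psi_1$ means that $e(\psi_2)\ge i(\psi_1)$ and
$e(\psi_2)>e(\psi_1)$. Also, $q'_\psi=p_\psi$ for $\psi\in W^P$, and
$q'_\psi=p_{e(\psi)}+tp_\psi$ otherwise.

\begin{defn}
Let $\Pi(\mu,\nu)$ be the set of pairs
$\alpha=(\varphi,\psi)\in\Pi(\mu)\times\Pi(\nu)$ such that
$i(\psi)\le e(\varphi)$, ordered by the product of $\preceq$ and
$\preceq'$. Put
$$
i(\alpha)=i(\varphi),\qquad e(\alpha)=e(\psi),\qquad
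q_\alpha=q_\varphi\,q'_\psi\in H^0(G/P,L_\lambda).
$$
\end{defn}

If $\beta\preceq\alpha$, then
$e(\alpha)\le e(\beta)\le i(\beta)\le i(\alpha)$. So a multichain lies
on a Richardson variety if and only if its first term does.

\begin{theorem}\label{two}
Let $k=\mC$. For all $t$ outside a countable set, and every $m\ge1$,
the products $q_{\alpha_1}\cdots q_{\alpha_m}$, where
$\alpha_1\succeq\cdots\succeq\alpha_m$ in $\Pi(\mu,\nu)$, form a basis
of $H^0(G/P,L_{m\lambda})$. For any union $Z$ of Richardson varieties,
the products whose multichain lies on $Z$ restrict to a basis of
$H^0(Z,L_{m\lambda})$. The others form a basis of the kernel of
restriction to $Z$.
\end{theorem}

\begin{proof}
Let $c=(\varphi_1,\ldots,\varphi_m)$ and $c'=(\psi_1,\ldots,\psi_m)$
be multichains for $\preceq$ and $\preceq'$ respectively. We have
$e(\varphi_j)\ge e(\varphi_m)$ and $i(\psi_j)\le i(\psi_m)$ for all
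$j$. So the multichains of length $m$ in $\Pi(\mu,\nu)$ are exactly
the pairs $(c,c')$ such that
\begin{equation}\label{junction}
i(\psi_m)\le e(\varphi_m).
\end{equation}
The product along such a multichain is $q_c\,q'_{c'}$.

To $(c,c')$ associate the sequence made of $\hat c$, followed by
$\widehat{c'}$ in reverse order. By Lemma \ref{bijection} (1), this is
a bijection from the pairs satisfying \eqref{junction} to the standard
sequences in $\Pi(\mu)^m\times\Pi(\nu)^m$. The multichain and the
standard sequence lie on $X_w^v$ under the same condition, namely
$v\le e(\psi_1)$ and $i(\varphi_1)\le w$.

Apply Lemma \ref{difference} to both systems, and consider the
products $d_c(t)\,d'_{c'}(t)$ for the pairs satisfying
\eqref{junction}. At $t=0$ they form a basis of
$H^0(G/P,L_{m\mu+m\nu})$, by Proposition \ref{BL} (2). So they form a
basis for all but finitely many $t$. For $t\ne0$, each of them is a
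linear combination of products $q_b\,q'_{b'}$, where $b,b'$ are
contractions of $c,c'$. By Lemma \ref{bijection} (2), contraction does
not decrease the right side of \eqref{junction}, and does not increase
the left side. Hence $(b,b')$ is again a multichain of $\Pi(\mu,\nu)$.
So the products along multichains span, and by their number they form
a basis.

Finally, $q_{\varphi_1}$ vanishes on $X_w$ unless
$i(\varphi_1)\le w$, and $q'_{\psi_1}$ vanishes on $X^v$ unless
$v\le e(\psi_1)$. So the products whose multichain does not lie on $Z$
vanish on $Z$. The remaining ones span $H^0(Z,L_{m\lambda})$. By the
above bijection and Proposition \ref{BL} (2), their number is the
dimension of this space.
\end{proof}

\begin{corollary}\label{relations}
In Theorem \ref{two}, every product $q_\alpha q_\beta$ is a linear
combination of products $q_{\alpha'}q_{\beta'}$ such that
$$
\alpha'\succeq\beta',\qquad
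e(\alpha')\le e(\alpha),e(\beta),\qquad
i(\alpha')\ge i(\alpha),i(\beta).
$$
These relations, for incomparable $\alpha$ and $\beta$, generate the
homogeneous ideal of $G/P$. The ideal of a Richardson variety in $G/P$
is generated by the $q_\alpha$ that vanish on it.
\end{corollary}

\begin{proof}
Suppose that the basis element $q_{\alpha'}q_{\beta'}$ occurs in
$q_\alpha q_\beta$. Its multichain lies on
$X_{i(\alpha')}^{e(\alpha')}$. By compatibility, $q_\alpha q_\beta$
does not vanish there, so $\alpha$ and $\beta$ lie on this variety.
This gives the inequalities. By Theorem \ref{two} for $m=2$, the
relations span the quadrics vanishing on $G/P$, and these generate its
ideal \cite[Theorem 3.11]{Ra}. The last assertion holds because a
basis monomial vanishes on a Richardson variety only if its first
factor does.
\end{proof}

\section{Standard monomials for all effective line bundles}

For a non--empty set $I$ of simple roots, let $\rho_I$ be the sum of
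the corresponding fundamental weights. Let $Q$ be the set of pairs
$(I,w)$ with $w\in W^{\rho_I}$, where $(J,v)\le(I,w)$ means that
$J\subseteq I$ and $v\le w$ in $W$. The disjoint union
$$
\Pi=\coprod_I\Pi(\rho_I)
$$
is a system over $Q$, for the maps sending $\pi\in\Pi(\rho_I)$ to
$(I,i(\pi))$ and $(I,e(\pi))$. We take the path vectors $p_\pi$ in
$\bigoplus_\lambda H^0(G/B,L_\lambda)$, and define $\prec$ and $q_\pi$
as in Section 2. For $\pi\in\Pi(\rho_I)$, both $p_\pi$ and $q_\pi$ have
degree $\rho_I$.

\begin{theorem}\label{cox}
Let $k=\mC$. For all $t$ outside a countable set, and every dominant
weight $\lambda\ne0$, the products $q_c$ of degree $\lambda$ along the
multichains $c$ of $\Pi$ form a basis of $H^0(G/B,L_\lambda)$. This
basis is compatible with every union of Schubert varieties. The
element $q_c$ is non--zero on $X_w$ if and only if the first term
$\pi_1$ of $c$ satisfies $i(\pi_1)\le w$.
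\end{theorem}

\begin{proof}
There is a unique expression $\lambda=\rho_{I_1}+\cdots+\rho_{I_m}$
with $I_1\supseteq\cdots\supseteq I_m\ne\emptyset$: the set $I_j$
consists of the simple roots $\alpha$ with
$\langle\lambda,\check\alpha\rangle\ge j$. So all multichains and all
standard sequences of degree $\lambda$ belong to
$\prod_j\Pi(\rho_{I_j})$.

We claim that a sequence $(\pi_1,\ldots,\pi_m)$ in this product has a
lift as in Proposition \ref{paths} (3) if and only if it is standard in
$\Pi$ and $i(\pi_1)\le w$. If the latter conditions hold, the minimal
coset representatives provide a lift. Conversely, suppose that a lift
exists. A minimal representative is below every element of its coset.
So $i(\pi_1)\le w$, and $i(\pi_{j+1})\le x$, where $x$ is the lift of
$e(\pi_j)$. The projection $W\to W^{\rho_{I_j}}$ preserves the order
and sends $x$ to $e(\pi_j)$. It fixes $i(\pi_{j+1})$, because
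$I_{j+1}\subseteq I_j$. Hence $i(\pi_{j+1})\le e(\pi_j)$, as claimed.

By the claim and Lemma \ref{bijection}, the $p_{\hat c}$ of degree
$\lambda$ with $i(\pi_1)\le w$ restrict to a basis of
$H^0(X_w,L_\lambda)$. For $X_w=G/B$, the determinant argument of
Theorem \ref{ample} (1) now shows that the $q_c$ of degree $\lambda$
form a basis, for all but finitely many $t$. For any $w$, the $q_c$
with $i(\pi_1)\not\le w$ vanish on $X_w$. The others span
$H^0(X_w,L_\lambda)$, and by their number they restrict to a basis.

Let $Z$ be a union of Schubert varieties. The $q_c$ that do not vanish
on $Z$ are linearly independent on $Z$, as one sees by restricting a
relation to each component. They span $H^0(Z,L_\lambda)$, since
restriction from $G/B$ to $Z$ is surjective for dominant $\lambda$
\cite{Ra}.
\end{proof}

\noindent
{\bf Remarks.} (i) For $G/P$, one keeps only those $I$ for which
$\rho_I$ is a character of $P$. For another treatment of
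multi--homogeneous coordinate rings of Schubert varieties, see
\cite{Mu}.

(ii) Generators of non--fundamental degree cannot be avoided. Let
$G=SL(4)$, and let $G/P$ be the hypersurface $\sum x_jy_j=0$ in
$\mP^3\times\mP^3$. Consider the Schubert varieties $x_3=x_4=0$ and
$y_1=y_2=0$. A non--zero product $f(x)g(y)$ of linear forms vanishes
on both only if $f\in\langle x_3,x_4\rangle$ and
$g\in\langle y_1,y_2\rangle$. The section $x_1y_1+x_2y_2$ vanishes on
both, and is not in the span of these products. So no basis of
$H^0(G/P,L_{\omega_1+\omega_3})$ made of products is compatible with
these two Schubert varieties.

\section{Monomials in weight vectors}

From now on, $k$ has arbitrary characteristic, $\lambda$ is
$P$--regular, and the $p_\pi$, $\pi\in\Gamma_1$, are the path vectors.
We keep these generators, and change the choice of monomials.

\begin{lemma}\label{replace}
For each $\gamma\in\Gamma_m$, choose any decomposition
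$\gamma=\pi_1+\cdots+\pi_m$ with $\pi_j\in\Gamma_1$, and put
$f_\gamma=p_{\pi_1}\cdots p_{\pi_m}$. Then the $f_\gamma$ form a basis
of $H^0(G/P,L_{m\lambda})$, compatible with all unions of Richardson
varieties. Any monomial of degree $m$ whose indices have sum $\gamma$
is a linear combination of the $f_\delta$ with $\delta\ge\gamma$.
\end{lemma}

\begin{proof}
By Proposition \ref{paths} (2), the $f_\gamma$ are obtained from the
$p_\gamma$ by an invertible triangular matrix. So they form a basis,
and the last assertion follows. If the support of $\gamma$ is not
contained in the interval $[v,w]$, the same holds for some $\pi_j$, so
$f_\gamma$ vanishes on $X_w^v$. Given a union $Z$, the $f_\gamma$ that
are not excluded in this way on every component span
$H^0(Z,L_{m\lambda})$. Their number is its dimension, by Proposition
\ref{BL} (2).
\end{proof}

For a simplex $S$ whose vertices are linearly independent points of a
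lattice $\Lambda$, let $\Lambda_S$ be the intersection of $\Lambda$
with the linear span of $S$. The simplex is {\it unimodular} if its
vertices form a basis of $\Lambda_S$.

\begin{defn}
The simplex $S$ is a lecture hall simplex of type $(s_1,\ldots,s_n)$,
where the $s_j$ are positive integers, if its vertices can be numbered
$u_0,\ldots,u_n$ so that $u_0$ and the vectors
$\varepsilon_j=(u_j-u_{j-1})/s_j$ form a basis of $\Lambda_S$.
\end{defn}

The simplices $|C|$ of Section 1 are of this kind. So is each facet of
a lecture hall simplex: its type is obtained by deleting $s_1$ or
$s_n$, or by replacing two consecutive entries by their greatest
common divisor.

\begin{lemma}\label{euclid}
The relative interior of a lecture hall simplex is a finite disjoint
union of relative interiors of unimodular simplices.
\end{lemma}

\begin{proof}
We argue by induction on $s_1+\cdots+s_n$. If all $s_j$ equal $1$, the
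simplex is unimodular. Otherwise, let $s=s_j$ be the first maximal
entry. Put $p=s_{j-1}$ and $q=s_{j+1}$, where $s_0=s_{n+1}=1$. Then
$p<s$ and $q\le s$. For $0\le a\le s$, let
$z_a=u_{j-1}+a\varepsilon_j$. Call the integer $a$ {\it left} if $p$
divides $a$, and {\it right} if $q$ divides $s-a$.

Suppose that $a$ is left, $b$ is right and $a\ne b$. Replace
$(u_{j-1},u_j)$ by $(z_a,z_b)$. We obtain a lecture hall simplex, in
whose type $s$ has become $|b-a|$. Indeed, $\varepsilon_j$ changes at
most by a sign, and the only other changes in the basis are
$$
\varepsilon_{j-1}\mapsto\varepsilon_{j-1}+\frac ap\,\varepsilon_j,
\qquad
\varepsilon_{j+1}\mapsto\varepsilon_{j+1}+\frac{s-b}q\,\varepsilon_j.
$$
Here $\varepsilon_0$ means $u_0$, and the second change is absent if
$j=n$.

We now cut $[0,s]$ into at least two intervals, each having one
endpoint left and the other right. If $q=s$, take $[0,p]$ and $[p,s]$.
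If $q<s$, there are a right integer $b$ and a left integer $a$ with
$0<b\le a<s$. Namely, if $p+q\ge s$, take $b=s-q$ and $a=p$; otherwise,
take $b$ in $(0,q]$ and $a$ in $[s-p,s)$. We then use $[0,b]$, $[a,s]$
and, if $b<a$, also $[b,a]$.

Joining these intervals with the other vertices subdivides the simplex
into lecture hall simplices with smaller sums. Its relative interior
is the disjoint union of the relative interiors of these simplices and
of the facets between them. The induction hypothesis applies to each.
\end{proof}

\begin{theorem}\label{support}
There is a family $\cS$ of subsets of $\Gamma_1$, each with at most
$\dim(G/P)+1$ elements, such that the monomials
$$
\prod_{\pi\in S}p_\pi^{a_\pi},\qquad S\in\cS,\quad a_\pi\ge1,
$$
form a basis of $\bigoplus_{m\ge1}H^0(G/P,L_{m\lambda})$, compatible
with all unions of Richardson varieties.
\end{theorem}

\begin{proof}
Apply Lemma \ref{euclid} to $|C|$, for every non--empty chain $C$ of
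$W^P$. Let $\cS$ consist of the vertex sets of the simplices so
obtained. For $\gamma\in\Gamma_m$, the point $\gamma/m$ lies in the
relative interior of exactly one of these simplices. By unimodularity,
$\gamma$ has a unique expression $\sum_{\pi\in S}a_\pi\pi$ with
$S\in\cS$ and positive integers $a_\pi$. Conversely, every such sum
lies in some $\Gamma_m$. Now apply Lemma \ref{replace}.
\end{proof}

The family $\cS$ need not be closed under taking subsets, because the
cuts made in adjacent simplices need not match.

\section{Weights of height at most three}

We now assume that $\langle\lambda,\check\beta\rangle\le3$ for all
positive roots $\beta$, and we show that the cuts can then be made to
match. This assumption holds for the weights of classical type in the
sense of \cite{BL}. It also holds for all fundamental weights, except
one in type $F_4$, one in type $E_7$ and four in type $E_8$.

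Let $K$ be the simplicial complex formed by the simplices $|C|$. A
simplicial complex is {\it flag} if its faces are the cliques of its
graph. A subdivision of $K$ is {\it regular} if there is a function
$h$ on $K$ whose restriction to each $|C|$ is convex, and has the
maximal simplices of the subdivision of $|C|$ as its domains of
linearity.

The complex $K$ is flag and regular. Both properties are preserved by
the stellar subdivision at an interior point $z$ of an edge $[u,u']$.
For regularity, lower $h$ slightly at $z$. For flagness (compare
\cite{LN}), a new clique avoiding $z$ is an old face not containing
both $u$ and $u'$. A new clique $F\cup\{z\}$ is a face, because
$F\cup\{u,u'\}$ is an old clique and $F$ does not contain both $u$ and
$u'$.

Two points of $\Lambda_S$ are {\it congruent} if their difference lies
in $2\Lambda_S$. Call $S$ {\it binary} if $\Lambda_S$ is generated by
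the vertices of $S$ and the midpoints of pairs of congruent vertices.

\begin{lemma}\label{binary}
Subdivide a binary simplex $S$ at the midpoint $z$ of two congruent
vertices $u,u'$. Then each half is binary, and has a vertex congruent
to any given vertex of $S$.
\end{lemma}

\begin{proof}
The half in which $z$ replaces $u$ keeps $u'$, and $u=2z-u'$. If
another vertex $y$ is congruent to $u$, then it is congruent to $u'$,
and $(u+y)/2=z+(u'+y)/2-u'$.
\end{proof}

\begin{proposition}\label{triangulation}
The complex $K$ has a flag regular subdivision $\Delta$ into
unimodular simplices.
\end{proposition}

\begin{proof}
For $\sigma<\tau$ with $b(\sigma,\tau)=3$, put
$z_{\sigma\tau}=(\sigma+2\tau)/3$. This point is congruent to
$\sigma$, and the midpoint of $[\sigma,z_{\sigma\tau}]$ is congruent to
$\tau$. Using our total order on $W^P$, we subdivide edges in three
stages.
\begin{enumerate}
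\item Subdivide each such edge $[\sigma,\tau]$ at $z_{\sigma\tau}$, in
increasing order of $\tau$.
\item Subdivide each edge $[\sigma,z_{\sigma\tau}]$ at its midpoint,
in decreasing order of $\tau$.
\item As long as the midpoint of some edge lies in $\Gamma_1$,
subdivide there.
\end{enumerate}
The process ends since $\Gamma_1$ is finite, and the result $\Delta$ is
flag and regular. It suffices to show that all maximal simplices are
binary after stage 2. Indeed, by Lemma \ref{binary} they remain binary
during stage 3. At the end they have no two congruent vertices, so they
are unimodular.

Fix a maximal chain $C$, and break it into {\it blocks} at the covers
of bond $1$ or $2$. Two elements $\sigma<\tau$ of $C$ satisfy
$b(\sigma,\tau)=3$ exactly when they are in the same block. So, after
stage 2, the subdivision of $|C|$ is the join of the subdivisions of
its blocks. Consider a block $\tau_0<\cdots<\tau_r$.

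We claim that, after stage 1, each maximal simplex $S$ of the
subdivided face $[\tau_0,\ldots,\tau_j]$ is binary, has a vertex
congruent to $\tau_0$, and has exactly one vertex $\sigma$ in $W^P$.
This is clear for $j=0$. Assume it for $j$, and put $\tau=\tau_{j+1}$.
When the turn of $\tau$ comes, the join of $S$ and $\tau$ has a single
edge to be subdivided, namely $[\sigma,\tau]$. With
$z=z_{\sigma\tau}$, it splits into the simplices with vertex sets
$$
S'=S\cup\{z\},\qquad S''=(S\setminus\{\sigma\})\cup\{z,\tau\}.
$$
Both have lattice $\Lambda_S\oplus\mZ\varepsilon$, where
$\varepsilon=(\tau-\sigma)/3$. The simplex $S'$ is binary, since
$(\sigma+z)/2=\sigma+\varepsilon$. So is $S''$, since
$$
\varepsilon=\tau-z,\qquad \sigma=z-2\varepsilon,\qquad
(\sigma+y)/2=(z+y)/2-\varepsilon
$$
for any vertex $y$. As $z$ is congruent to $\sigma$, the claim follows.

Now take $j=r$. A maximal simplex of the block either has $\tau_r$ as
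a vertex, or is of the form $S'$ with $\tau=\tau_r$. In the second
case, its first edge to be subdivided in stage 2 is
$[\sigma,z_{\sigma\tau_r}]$. Both halves then acquire a vertex
congruent to $\tau_r$. By Lemma \ref{binary}, after stage 2 each
maximal simplex of the block is binary, and has vertices congruent to
$\tau_0$ and to $\tau_r$.

Finally, let $S$ be a join of such simplices, one for each block. The
lattice $\Lambda_C$ is generated by the lattices of the blocks and by
the points $(\tau+\tau')/2$, where $\tau<\tau'$ is a cover of bond $2$
in $C$. Here $\tau$ ends a block and $\tau'$ begins the next one.
Choose vertices $y,y'$ of $S$ congruent to $\tau,\tau'$ in the lattices
of these two blocks. Then $(y+y')/2$ differs from $(\tau+\tau')/2$ by
an element of the sum of these lattices. So $S$ is binary.
\end{proof}

The vertex set of $\Delta$ is $\Gamma_1$, since a unimodular simplex in
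$K$ contains no lattice points other than its vertices.

\begin{theorem}\label{three}
Assume that $\langle\lambda,\check\beta\rangle\le3$ for all positive
roots $\beta$.
\begin{enumerate}
\item The monomials of degree $m\ge1$ in the $p_\pi$ whose distinct
factors are pairwise adjacent in $\Delta$ form a basis of
$H^0(G/P,L_{m\lambda})$, compatible with all unions of Richardson
varieties.
\item There is a monomial order on $k[x_\pi\mid\pi\in\Gamma_1]$ with
the following property. For every union $Z$ of Richardson varieties,
the initial ideal of $Z$ is the Stanley--Reisner ideal of the complex
of faces of $\Delta$ that lie on $Z$. It is generated by square--free
monomials of degree at most $2$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) By unimodularity, each $\gamma\in\Gamma_m$ is in a unique way a
positive integer combination of the vertices of a face of $\Delta$.
Since $\Delta$ is flag, the resulting monomials $f_\gamma$ are those of
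the statement. Apply Lemma \ref{replace}.

(2) We adapt the standard argument for toric ideals
\cite[Chapter 8]{St}. Compare monomials $x_{\pi_1}\cdots x_{\pi_m}$
first by degree. Next, declare the one with the smaller sum
$\sum\pi_j$ to be the larger. Then compare $\sum h(\pi_j)$, and break
the remaining ties by any monomial order.

Consider a monomial with sum $\gamma$ that is not supported on a face
of $\Delta$. By Lemma \ref{replace}, it equals on $G/P$ a combination
of the $f_\delta$ with $\delta\ge\gamma$. Those with $\delta>\gamma$
are smaller monomials. If $\gamma\in\Gamma_m$, then all the $\pi_j$ lie
in one simplex $|C|$, but not in one domain of linearity of $h$. Hence
$\sum h(\pi_j)>m\,h(\gamma/m)$, so $f_\gamma$ is smaller as well. Thus
our monomial is in the initial ideal of $G/P$, and hence of $Z$.

The monomials supported on a face that does not lie on $Z$ vanish on
$Z$. By (1), the remaining monomials form a basis on $Z$. This
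determines the initial ideal. Finally, a face lies on $Z$ as soon as
the pair formed by a vertex with largest $i$ and a vertex with smallest
$e$ does. Since $\Delta$ is flag, this gives the bound on the degrees.
\end{proof}

\noindent
{\bf Remark.} Let $G$ be simple, $P$ maximal and $k=\mC$. Theorems
\ref{two} and \ref{three} provide a basis of monomials supported on
the cliques of a graph, compatible with all unions of Richardson
varieties, for every ample line bundle on $G/P$ apart from the six
fundamental weights excluded above.

We leave three questions open. The first is whether the conclusion of
Theorem \ref{two} holds for every ample line bundle, so that the
differences in Theorem \ref{ample} (3) could be avoided. The second is
whether bases of multichains always exist in positive characteristic.
The third is whether Theorem \ref{three} holds without its assumption
on $\lambda$. Our method would require flag regular unimodular
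triangulations of all the lecture hall simplices $|C|$, matching along
their faces. For a single arbitrary lecture hall simplex, the
existence of such a triangulation is conjectured in \cite{CJP}.

\end{document}
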